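# Einstein's viscosity formula: sharp deterministic error bounds and a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Wu justified the first-order effective viscosity of a uniformly separated suspension of rigid particles of arbitrary shapes. We remove the separation hypothesis and bound the error by an explicit geometric functional, both terms of which are sharp. For spheres of comparable radii we prove a converse that holds for every arrangement. It follows that, under a hard-core condition, Einstein's formula holds if and only if the proportion of spheres with a neighbour within any fixed number of radii tends to zero. We also prove pointwise versions of both bounds for the effective viscosity tensor, without periodicity or stationarity.

## 1. Setting and known results

Write $B(R)=B(0,R)\subset\mathbb R^3$, and let $Dv$ be the symmetric gradient. Let $\mathbb S$ be the space of symmetric trace-free matrices, with orthonormal basis $E_1,\dots,E_5$. Put $\ell_A(x)=Ax$ for $A\in\mathbb S$. We use the Hilbert space
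$$H=\{v\in L^6(\mathbb R^3)^3:\ \nabla v\in L^2,\ \operatorname{div}v=0\},\qquad (v,w)=\int Dv:Dw=\tfrac12\int\nabla v:\nabla w,$$
with norm $\|\cdot\|$. The viscosity of the fluid is normalised to $1$.

A *configuration* is a family of $N\ge2$ open sets $K_i\subset B_i=B(x_i,a_i)\subset B(1)$. No regularity is assumed, and the sets may overlap. Put $K=\bigcup K_i$ and
$$W=\{w\in H:\ Dw=0\text{ on }K\}.$$
For a divergence-free $\varphi\in H^1_{\rm loc}$, let $Q\varphi$ be the element $v\in H$ of least norm with $Dv=D\varphi$ on $K$. On $H$, the map $Q$ is the orthogonal projection onto $W^\perp$. Define $Q_i$ in the same way from $K_i$.

In a divergence-free background flow $u_0$, the velocity of the suspension is
$$u_K=u_0-Qu_0 .$$
This is the usual weak formulation of the Stokes problem with freely suspended rigid particles [NS, Hö]. For $u_0=\ell_A$ it is the problem studied in [HW].

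Define the single-particle tensors $\Sigma_i$ and their density $M_K$ by
$$A':\Sigma_iA=(Q_i\ell_A,Q_i\ell_{A'}),\qquad M_K=\sum_i\frac{\Sigma_i}{|B_i|}\mathbf 1_{B_i}.$$
If $K_i=B_i$, then $\Sigma_i=\frac52|B_i|\,\mathrm{Id}$. (The tensor in the first arXiv version of [HW] is twice ours. Our normalisation gives Einstein's factor $5/2$ in (1).)

Let $M$ be a bounded field of linear maps of $\mathbb S$, vanishing outside $B(1)$, with $\mathrm{Id}+M$ uniformly coercive. The flow with viscosity $\mathrm{Id}+M$ is $u_M=u_0+v_M$, where $v_M\in H$ solves
$$(v_M,\varphi)+\int M(Du_0+Dv_M):D\varphi=0\qquad\text{for all }\varphi\in H.\tag{1}$$

### The best previous results

**Uniform separation.** Suppose $a_i=a$, let $d=\min_{i\neq j}|x_i-x_j|$, and assume that $\phi_0=a^3/d^3$ and $\|M\|_\infty$ are small. For $u_0=\ell_A$ and $p<3/2$, Hillairet and Wu [HW] proved
$$\|u_K-u_M\|_{L^p_{\rm loc}}\le C|A|\Big(\|M_K-M\|_{\dot H^{-1}}+\|M\|_\infty^2+\phi_0^{\frac13+\frac1p}\Big).\tag{2}$$
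For uniformly separated spheres, see also [NS], the optimal rates for the method of reflections in [Hö], and the second-order corrections in [GVHi, GVM].

**Weaker separation.** Gérard-Varet and Höfer [GVHö] consider $N\to\infty$ identical spheres of fixed total volume $\lambda=\sum|B_i|$. With $d_i=\min_{j\ne i}|x_i-x_j|$, they assume:

- **(A0)** $N^{-1}\sum\delta_{x_i}\rightharpoonup\rho\,dx$ with $\rho\in L^\infty$;
- **(B1)** $d_i\ge2\theta a$ for all $i$, for some fixed $\theta>1$;
- **(B2)** $\#\{i:d_i\le sN^{-1/3}\}\le Cs^\alpha N$ for all $s>0$, for some $\alpha>0$.

They show that every limit flow $u$ satisfies
$$\|\nabla(u-u_{5\lambda\rho/2})\|_{L^q}\le C\lambda^{1+\frac1q-\frac6{6+(2-q)\alpha}}\qquad\text{for }1<q<1+\tfrac{\alpha}{6+\alpha}.\tag{3}$$
They also explain how to relax (B1) to a moment condition. In the Poisson-like case $\alpha=3$, the exponent in (3) is below $4/3$.

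**Stationary ergodic ensembles.** For uniformly $C^2$ particles, Duerinckx and Gloria construct the effective tensor [DG1] and expand it to all orders [DG2, DG3]. At first order their error is $O(\lambda_2|\log\lambda|)$, where $\lambda_2$ is the two-point intensity. Without a hard core there is an additional term $\lambda_2^{1-1/k}\lambda^{1/k}$, with $k$ determined by a moment assumption. They show by example that the logarithm can occur.

**Lower bounds.** The Hashin–Shtrikman bound [HS] depends only on the volume fraction. To my knowledge, lower bounds that detect close neighbours were available only for particular examples, or through second-order expansions under additional structural assumptions.

## 2. New results

Fix $\theta\in(1,2]$. All constants may depend on $\theta$, and none depends on the shapes or the number of particles. Set
$$\delta_i=\min_{j\ne i}\frac{|x_i-x_j|}{a_i+a_j}.$$
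Call particle $i$ *isolated* if $\delta_i\ge\theta$, and *clustered* otherwise. Let $L_i$ be the diameter of the connected component of $\bigcup_jB(x_j,\theta a_j)$ containing $x_i$. Define
$$\mathcal E=\sum_{i\text{ isolated}}a_i^3\,\delta_i^{-3}+\sum_{i\text{ clustered}}a_i^3\,(L_i/a_i)^4 .$$

**Theorem 1 (no separation hypothesis).** *Let $1<p<3/2$, $R\geq 1$ and $u_0=\ell_A$. For every configuration and every $M$ with $\|M\|_\infty\le1/2$,*
$$\|u_K-u_M\|_{L^p(B(R))}\le C_{p,R}|A|\Big(\|M_K-M\|_{\dot H^{-1}}+\|M\|_{L^2}^2+\mathcal E+\Big(\sum_ia_i^{3+p}\Big)^{1/p}\Big).$$

Under the hypotheses of (2), we have $Na^3\le C\phi_0$ and $\mathcal E\le C\phi_0^2$. Theorem 1 then replaces the last term of (2) by $\phi_0^2+N^{-1/3}\phi_0^{1/3+1/p}$.

Call a configuration *$\gamma$-spherical* if the $K_i=B_i$ are disjoint balls, possibly touching, and $a_i\ge\gamma a$ for all $i$, where $a=\max a_i$. For such a configuration put
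$$\lambda=|K|,\qquad \eta_K=\frac1\lambda\sum_i|B_i|\,\delta_i^{-3}.$$
Since $\delta_i\ge1$, we have $\eta_K\to0$ exactly when, for every fixed $t$, the proportion of particles with $d_i\le ta$ tends to zero.

**Theorem 2 (converse).** *There are $c,\kappa>0$, depending only on $\gamma$, with the following property. Take any $\gamma$-spherical configuration and any function $0\le\phi\le1/5$ vanishing outside $B(1)$ with $\int\phi=\lambda$. Then, with $u_0=\ell_A$,*
$$\mathrm{Err}:=\max_{|A|=1}\|u_K-u_{5\phi/2}\|_{L^1(B(2))}\ \ge\ c\,\big(\lambda^2+\lambda\,\eta_K^{\kappa}\big).$$

Next consider a sequence of configurations $K^n$ in which all particles are isolated and $\max a_i\to0$. After extraction, the following weak-$*$ limits exist in $L^\infty$:
$$M_{K^n}\rightharpoonup M,\qquad\sum_i\mathbf 1_{B_i}\rightharpoonup\phi,\qquad \sum_i\delta_i^{-3}\mathbf 1_{B_i}\rightharpoonup\phi\,\eta,\qquad 0\le\eta\le1 .$$

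**Theorem 3 (pointwise bounds).** *There are a subsequence and a bounded symmetric tensor field $\mathbb B\ge\mathrm{Id}$ such that $u_{K^n}-u_{\mathbb B-\mathrm{Id}}\rightharpoonup0$ in $H$ for every background flow. Moreover,*
$$|\mathbb B-\mathrm{Id}-M|\le C\phi\,\eta\quad\text{a.e.}\tag{4}$$
*If the configurations are $\gamma$-spherical, then $M=\frac52\phi\,\mathrm{Id}$ and*
$$\tfrac15\operatorname{tr}\mathbb B\ \ge\ 1+\frac{5\phi}{2(1-\phi)}+c\,\phi\,\eta^\kappa\quad\text{a.e.}\tag{5}$$

The last term in (5) is a strict improvement of the Hashin–Shtrikman bound. For spheres, (4) and (5) give, almost everywhere on $\{\phi>0\}$,
$$c\,(\phi+\eta^\kappa)\le\Big|\frac{\mathbb B-\mathrm{Id}}{\phi}-\frac52\,\mathrm{Id}\Big|\le C\eta .$$

For $q\ge1$, let $\Lambda_q=\lambda^{1+\min(1,\alpha/(3q))}$, multiplied by $|\log\lambda|^{1/q}$ when $\alpha=3q$.

**Corollary 4.** *Assume $a_i=a$, (A0) and (B1), with $\lambda=\sum|B_i|$ small.*

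*(a) For spheres, let $\phi=\lambda\rho$ and $\bar\eta=\limsup_N\eta_K$. Then*
$$c(\lambda^2+\lambda\bar\eta^\kappa)\le\limsup_N\mathrm{Err}\le C(\lambda^2+\lambda\bar\eta).$$
*Thus Einstein's formula holds with error $o(\lambda)$ as $\lambda\to0$ **if and only if** $\bar\eta\to0$.*

*(b) For arbitrary shapes, assume also (B2) and $M_K\rightharpoonup M$. For $u_0=\ell_A$ and $1\le p<3/2$,*
$$\limsup_N\|u_K-u_M\|_{L^p(B(R))}\le C|A|\Lambda_1 .$$
*This rate is optimal for every $\alpha>0$.*

*(c) Under the hypotheses of (b), let $u_0$ be Lipschitz, $1<q<\infty$ and $\lambda\le\lambda_0(q,\rho)$. Then every limit flow satisfies $\|\nabla(u-u_M)\|_{L^q}\le C\Lambda_q$.*

The exponent in (3) is smaller than $1+\min(1,\alpha/(6q))$. So (c) improves (3) for every $\alpha$ and $q$, and it also removes the restrictions on $q$ and on the shapes.

**Corollary 5 (no hard core).** *Let the particles be i.i.d., with $a_i=a$, shapes drawn from any countable family, and centres of bounded density. Let $M=\mathbb E M_K$, $u_0=\ell_A$ and $1\le p<3/2$. If $\lambda=Na^3$ is small, then*
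$$\mathbb E\|u_K-u_M\|_{L^p(B(R))}\le C|A|\big(\lambda^2|\log\lambda|+a\lambda^{1/2}\big).$$

Section 8 shows that both sums in $\mathcal E$, with their exponents $3$ and $4$, are attained. The exponent $\kappa$ is not optimised.

**Origin of the methods.** The Dirichlet–Neumann comparison in Section 4 adapts an idea of [DG2] to deterministic configurations and non-affine flows. Section 6 follows the oscillating test function method [MT]. The converse starts from the Hashin–Shtrikman principle, whose link with Newtonian potentials is familiar from [KM]. Its key step is Lemma 9, which says that the fields of the other spheres cannot cancel on most spheres. The proof of that lemma uses the Fejér kernel device from Turán's power sum method [Mo, Ch. 5].

## 3. Preliminaries

**Extension.** For a ball $B=B(x,r)$ there is a linear map $T_B$, from divergence-free fields in $H^1(B)$ to $H$, such that $T_B\varphi$ vanishes outside $B(x,\theta r)$ and
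$$DT_B\varphi=D\varphi\ \text{ in }B,\qquad\|T_B\varphi\|\le C\|D\varphi\|_{L^2(B)}.$$
To construct it, subtract a rigid motion using Korn's inequality, extend, cut off, and correct the divergence in the annulus with Bogovskii's operator [Ga, Ch. III]. The constant is scale invariant. In particular,
$$\|Q_i\varphi\|\le C\|D\varphi\|_{L^2(B_i)},\qquad|\Sigma_i|\le Ca_i^3.\tag{6}$$

**The Stokes projection.** For $F\in L^2(\mathbb R^3;\mathbb S)$, define $\mathcal GF\in H$ by $(\mathcal GF,\varphi)=\int F:D\varphi$. For compactly supported $F$, the Oseen tensor gives
$$\mathcal GF(x)=\frac3{4\pi}\int\frac{\big((x-y)\cdot F(y)(x-y)\big)\,(x-y)}{|x-y|^5}\,dy.\tag{7}$$
The operator $\Gamma=D\mathcal G$ is the orthogonal projection of $L^2(\mathbb R^3;\mathbb S)$ onto $DH$. It is bounded on $L^q$ for $1<q<\infty$. The classical single-sphere solution states that $\Gamma(\mathbf 1_BA)=\frac25A$ in a ball $B$.

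For an orthonormal frame $(\xi,b_1,b_2)$, the symbol of $\Gamma$ at $\xi$ projects onto the span of the orthonormal matrices $F_k=(\xi\otimes b_k+b_k\otimes\xi)/\sqrt2$. We have $F_1^2+F_2^2=\frac12(I+\xi\otimes\xi)$. Hence, for scalar $f\in L^2$,
$$\sum_{\beta=1}^5E_\beta\,\Gamma(fE_\beta)=\tfrac12\big(fI+\nabla^2\Delta^{-1}f\big),\qquad\sum_{\beta=1}^5E_\beta:\Gamma(fE_\beta)=2f.\tag{8}$$
The first identity uses the matrix product, and the second is its trace.

**Test fields.** Fix $\chi_0\in C_c^\infty(B(2))$ with $\chi_0=1$ on $B(1)$, and put $\varphi_A=\frac13\operatorname{curl}(\chi_0\,Ax\times x)$. Then $\varphi_A=\ell_A$ on $B(1)$. For $w\in H$,
$$|(w,\varphi_A)|=\tfrac12\Big|\int w\cdot\Delta\varphi_A\Big|\le C|A|\,\|w\|_{L^1(B(2))},\qquad(Q\ell_A,\varphi_A)=\|Q\ell_A\|^2.\tag{9}$$

## 4. Proof of Theorem 1

**Lemma 6 (one cell).** *Let $r\ge\theta$, $U=B(x_i,ra_i)$ and $v=Q_i\varphi$.*

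*(D) There is $w\in H$, vanishing outside $U$, with $Dw=D\varphi$ on $K_i$ and $\|w\|^2\le(1+Cr^{-3})\|v\|^2$.*

*(N) Every divergence-free $w\in H^1(U)$ with $Dw=D\varphi$ on $K_i$ satisfies $\int_U|Dw|^2\ge(1-Cr^{-3})\|v\|^2$.*

*Proof.* Rescale so that $B_i=B(1)$. If $r\le8$, take $w=T_{B_i}v$ in (D), and note that (N) is trivial for large $C$. Now let $r>8$.

The field $v$ is orthogonal to all elements of $H$ whose strain vanishes on $K_i$. So for $\psi\in H$,
$$|(v,\psi)|=|(v,T_{B_i}\psi)|\le C\|v\|\,\|D\psi\|_{L^2(B_i)}.$$
By the Riesz theorem, $v=\mathcal GF$ with $F$ supported in $\overline{B_i}$ and $\|F\|_{L^2}\le C\|v\|$. By (7),
$$|v(x)|+|x||\nabla v(x)|\le C|x|^{-2}\|v\|\qquad(|x|\ge2).\tag{10}$$

For (D), cut $v$ off between the radii $r/2$ and $r$, and correct the divergence in that annulus. By (10), the resulting field satisfies $\|w-v\|^2\le Cr^{-3}\|v\|^2$. Since $w-v$ vanishes on $K_i$, it is orthogonal to $v$. This proves (D).

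For (N), put $z=w-v$ on $U$. Then $(v,T_Uz)=0$, so (10) gives
$$\Big|\int_UDv:Dz\Big|=\Big|\int_{U^c}Dv:DT_Uz\Big|\le Cr^{-3/2}\|v\|\,\|Dz\|_{L^2(U)}.$$
Also $\int_U|Dv|^2\ge(1-Cr^{-3})\|v\|^2$. Expand $\int_U|Dv+Dz|^2$ and apply Young's inequality. ∎

**Lemma 7 (one cluster).** *Let $\Omega=\bigcup_{i\in\mathcal I}B(x_i,\theta a_i)$ have diameter $L$, and let $\varphi$ be Lipschitz and divergence-free on $\mathbb R^3$. There is $w\in H$, supported in $\Omega$, with $Dw=D\varphi$ on $\bigcup_{i\in\mathcal I}B_i$ and*
$$\|w\|^2\le C\|\nabla\varphi\|_\infty^2\sum_{i\in\mathcal I}L^4/a_i.$$

*Proof.* We may assume $0\in\Omega$, $\varphi(0)=0$ and $\|\nabla\varphi\|_\infty\le1$. The field $\psi(x)=\int_0^1t\,\varphi(tx)\times x\,dt$ satisfies $\operatorname{curl}\psi=\varphi$. On $\Omega$ we have $|\psi|\le CL^2$ and $|\nabla\psi|\le CL$.

Take a Whitney partition of unity $(\chi_\nu)$ of $\Omega$, associated with cubes of side $\rho_\nu$ [St, Ch. VI]. The supports have bounded overlap, $|\nabla^k\chi_\nu|\le C\rho_\nu^{-k}$, and $\operatorname{dist}(\cdot,\partial\Omega)\asymp\rho_\nu$ on $\operatorname{supp}\chi_\nu$.

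On $B_i$, the distance to $\partial\Omega$ is comparable to $\operatorname{dist}(x_i,\partial\Omega)\ge\theta a_i$. So at most $C$ supports meet $B_i$, and each of them has $\rho_\nu\ge ca_i$.

Let $\chi$ be the sum of the $\chi_\nu$ whose supports meet some $B_i$. Put
$$w=\operatorname{curl}(\chi\psi)=\chi\varphi+\nabla\chi\times\psi.$$
Then $w=\varphi$ on each $B_i$. Summing over the selected cubes gives $\|w\|^2\le C\sum_\nu\rho_\nu^3(L/\rho_\nu)^4\le C\sum_iL^4/a_i$. ∎

**Proposition 8.** *For Lipschitz divergence-free fields $\varphi,\psi$,*
$$\Big|(Q\varphi,Q\psi)-\sum_{i\text{ isolated}}(Q_i\varphi,Q_i\psi)\Big|\le C\mathcal E\,\|\nabla\varphi\|_\infty\|\nabla\psi\|_\infty.$$

*Proof.* By polarisation it suffices to treat $\psi=\varphi$. For $i\ne j$ we have
$$|x_i-x_j|\ge\max(\delta_i,\delta_j)(a_i+a_j).$$
Hence the cells $B(x_i,\delta_ia_i)$ of the isolated particles are pairwise disjoint. They also avoid the balls $B(x_j,\theta a_j)$ of all clustered particles.

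Add up the fields given by Lemma 6(D) in these cells and by Lemma 7 in the clusters. The sum has strain $D\varphi$ on $K$, so it is a competitor for $Q\varphi$. Together with (6), this gives the required upper bound on $\|Q\varphi\|^2$. For the lower bound, apply Lemma 6(N) to $Q\varphi$ in each cell and use (6) again. ∎

*Proof of Theorem 1.* Let $|A|=1$. Let $g$ be supported in $B(R)$ with $\|g\|_{L^{p'}}\le1$, and define $\varphi\in H$ by $(\varphi,w)=\int g\cdot w$ for all $w\in H$. Since $p'>3$, the $|x|^{-2}$ bound on the gradient of the Oseen tensor and the Calderón–Zygmund inequality give
$$\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_{L^2}+\|\nabla^2\varphi\|_{L^{p'}}\le C.$$
By (1),
$$\int g\cdot(u_K-u_M)=\Big[\int M_KA:D\varphi-(Q\ell_A,Q\varphi)\Big]+\int(M-M_K)A:D\varphi+\int MDv_M:D\varphi .$$
The second term is bounded by $C\|M_K-M\|_{\dot H^{-1}}$. The third is bounded by $C\|M\|_{L^2}^2$, because $\|v_M\|\le2\|M\|_{L^2}$.

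Let $A_i$ be the mean of $D\varphi$ over $B_i$. Then $\int M_KA:D\varphi=\sum_i(Q_i\ell_A,Q_i\ell_{A_i})$. By (6), the clustered particles contribute at most $C\mathcal E$ to this sum. By Proposition 8, the bracket is therefore bounded in absolute value by
$$C\mathcal E+\sum_{i\text{ isolated}}\big|(Q_i\ell_A,Q_i(\varphi-\ell_{A_i}))\big|.$$
By (6) and the Poincaré and Hölder inequalities, the $i$-th term is at most
$$Ca_i^{5/2}\|\nabla^2\varphi\|_{L^2(B_i)}\le Ca_i^{1+3/p}\|\nabla^2\varphi\|_{L^{p'}(B_i)}.$$
These balls are disjoint, so the sum is at most $C(\sum a_i^{3+p})^{1/p}$. Taking the supremum over $g$ completes the proof. ∎

## 5. Proof of Theorem 2

In this section the configuration is $\gamma$-spherical, and constants depend only on $\gamma$. The function
$$h_i(x)=\sum_{j\ne i}\frac{a_j^3}{|x-x_j|}$$
is harmonic in $B_i$. By Newton's theorem, $\Delta^{-1}\mathbf 1_K=\frac16|x-x_i|^2-\frac13h_i+\text{const}$ in $B_i$. So (8) gives
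$$\sum_\beta E_\beta\,\Gamma(\mathbf 1_KE_\beta)=\tfrac23I-\tfrac16\nabla^2h_i\qquad\text{in }B_i.\tag{11}$$
Define
$$X_i=\min_{Z\in\mathbb R^{3\times3}}\frac1{|B_i|}\int_{B_i}|\nabla^2h_i-Z|^2,\qquad\tau_{ij}=\frac{a^4}{|x_i-x_j|^4}.$$

**Lemma 9 (non-cancellation).** *There is $m=m(\gamma)\ge1$ such that, for all weights $\omega_i\ge0$ with $\sum\omega_i=1$,*
$$\Big(\sum_i\omega_i\delta_i^{-3}\Big)^{4/3}\le C\Big(\sum_i\omega_iX_i\Big)^{1/m}+C\sum_{i\ne j}|\omega_i-\omega_j|\tau_{ij}.$$

*Proof.* Put $t_i=(a/d_i)^4$ and $s_i=\sum_{j\ne i}\tau_{ij}$.

*Step 1: packing.* Fix $i$. The points $x_j$ with $j\ne i$ and $d_j\ge d_i$ are at distance at least $d_i$ from each other and from $x_i$. Counting them in dyadic shells shows that the sum of $\tau_{ij}$ over these $j$ is at most $Ct_i$.

Label each unordered pair so that $d_j\ge d_i$, and use $\omega_i+\omega_j\le2\omega_i+|\omega_i-\omega_j|$. We obtain, with an absolute constant $C_0$,
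$$\sum_i\omega_is_i\le C_0\sum_i\omega_it_i+\sum_{i\ne j}|\omega_i-\omega_j|\tau_{ij}.\tag{12}$$

*Step 2: if $s_i\le2C_0t_i$, then $X_i\ge c\,t_i^m$.* Choose coordinates so that $x_i=0$ and a nearest centre is $x_{j_0}=d_ie_1$. For $j\ne i$ put
$$y_j=\frac{x_j}{d_i},\qquad b_j=\frac{(a_j/a)^3}{|y_j|},\qquad z_j=\frac{y_{j,1}+\mathrm i\,y_{j,2}}{|y_j|^2}\in\mathbb C.$$
Then $|z_j|\le|y_j|^{-1}\le1$, $z_{j_0}=1$ and $b_{j_0}\ge\gamma^3$. Moreover,
$$\sum_jb_j|z_j|^3\le\sum_j|y_j|^{-4}=s_i/t_i\le2C_0.$$
The operator $\partial=\partial_1+\mathrm i\partial_2$ annihilates the function $x\mapsto x\cdot(e_1+\mathrm ie_2)$. By induction on $k$,
$$\partial^kh_i(0)=(2k-1)!!\;a^3d_i^{-k-1}\sum_jb_jz_j^k.\tag{13}$$

Let $n_0=\lceil16C_0\gamma^{-3}\rceil$ and
$$F(z)=\operatorname{Re}\sum_{k=1}^{n_0}\Big(1-\frac k{n_0+1}\Big)z^k .$$
The Fejér kernel is nonnegative, so $F\ge-\frac12$ on the unit circle. By the minimum principle the same holds in the disc. Also $|F(z)|\le2|z|$ for $|z|\le\frac12$. Hence $F(z)\ge-2|z|$ for all $|z|\le1$. Since $F(1)=n_0/2$,
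$$\sum_jb_jF(z_j^3)\ge\tfrac12\gamma^3n_0-4C_0\ge\tfrac14\gamma^3n_0 .$$
The coefficients of $F$ are positive with sum $n_0/2$. So there is $k\in\{1,\dots,n_0\}$ with $|\sum_jb_jz_j^{3k}|\ge\gamma^3/2$.

Apply the interior estimate for derivatives of order $3k-2\ge1$ to the harmonic function $\nabla^2h_i-Z$. With (13), this gives
$$X_i^{1/2}\ge c\,a^{3k-2}|\partial^{3k}h_i(0)|\ge c\,(a/d_i)^{3k+1}\ge c\,(a/d_i)^{3n_0+1}.$$
The last step uses $a/d_i\le1/(2\gamma)$. This proves the claim with $m=(3n_0+1)/2$.

*Step 3.* By Step 2, every $i$ satisfies $t_i\le CX_i^{1/m}+s_i/(2C_0)$. Multiply by $\omega_i$, sum, and use (12) to absorb $\frac12\sum\omega_it_i$. Since $\delta_i^{-4}\le16t_i$, Jensen's inequality on each side gives the lemma. ∎

From now on, $\kappa=4m/3$.

*Proof of Theorem 2.* Put $M=\frac52\phi$ and let $|A|=1$. Equation (1) gives
$$-\int MA:Dv_M=\int(1+M)|Dv_M|^2,\qquad\Gamma(MA)=-\Gamma\big((1+M)Dv_M\big).$$
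Since $0\le M\le\frac12$, it follows that $-\int MA:Dv_M\ge\frac23\|\Gamma(MA)\|_{L^2}^2$. Test (1) with $\varphi_A$ and use (9):
$$C\,\mathrm{Err}\ge(u_M-u_K,\varphi_A)\ge\|Q\ell_A\|^2-\tfrac52\lambda+\tfrac23\|\Gamma(MA)\|_{L^2}^2.\tag{14}$$
We sum (14) over $A=E_\beta$. By (8),
$$\sum_\beta\|\Gamma(ME_\beta)\|_{L^2}^2=2\|M\|_{L^2}^2\ge c\lambda^2.$$

For the remaining terms, put $Y_\beta=DQ\ell_{E_\beta}-\frac52\Gamma(\mathbf 1_KE_\beta)$. The field $DQ\ell_{E_\beta}$ lies in the range of $\Gamma$ and equals $E_\beta$ on $K$. Expanding the square and using (8), we get
$$\sum_\beta\|Y_\beta\|_{L^2}^2=\sum_\beta\|Q\ell_{E_\beta}\|^2-25\lambda+\tfrac{25}2\lambda=\sum_\beta\big(\|Q\ell_{E_\beta}\|^2-\tfrac52\lambda\big).$$
By (11), $\sum_\beta E_\beta Y_\beta$ equals $\frac5{12}\nabla^2h_i$ in $B_i$, up to a constant matrix. Lemma 9 with $\omega_i=1/N$ now gives
$$\sum_\beta\|Y_\beta\|_{L^2}^2\ge c\sum_i|B_i|X_i\ge c\,\lambda\,\eta_K^\kappa.\qquad∎$$

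## 6. Proof of Theorem 3

Let $W_n$ be the space $W$ for $K^n$, and let $P_n$ be the orthogonal projection onto it. Call a sequence $(w_n)$ *null* if $w_n\in W_n$ and $w_n\rightharpoonup0$.

Put $a=\max a_i$ and $r_i=\min(\delta_i,a^{-1/2})$. For large $n$ we have $r_i\ge\theta$. The cells $B(x_i,r_ia_i)$ are disjoint and have radius at most $a^{1/2}$. Also $r_i^{-3}\le\delta_i^{-3}+a^{3/2}$.

For $\varphi\in H$, let $Z_n\varphi$ be the sum of the fields of Lemma 6(D) in these cells. Then $\varphi-Z_n\varphi\in W_n$ and $\|Z_n\varphi\|\le C\|\varphi\|$. By Poincaré's inequality in the cells, $Z_n\varphi\rightharpoonup0$.

**Step 1: multiplication by smooth functions.** Let $z_n\rightharpoonup0$ in $H$ and $\chi\in C_c^\infty(\mathbb R^3)$. We construct fields $\chi\diamond z_n\rightharpoonup0$ in $H$ such that
$$\|D(\chi\diamond z_n)-\chi Dz_n\|_{L^2}\to0,\qquad D(\chi\diamond z_n)=\chi(x_i)Dz_n\ \text{ in each }B_i.\tag{15}$$
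Put $z_n'=\chi z_n-\nabla\Delta^{-1}(z_n\cdot\nabla\chi)\in H$. Since $z_n\to0$ in $L^2_{\rm loc}$, we have $Dz_n'-\chi Dz_n\to0$ in $L^2$. Define
$$\chi\diamond z_n=z_n'-\sum_iT_{B_i}\big(z_n'-\chi(x_i)z_n\big).$$
The terms of the sum have disjoint supports. The norm of the sum is at most $C\|Dz_n'-\chi Dz_n\|_{L^2}+C_\chi a\|z_n\|$, which tends to zero. This proves (15). In particular, if $(z_n)$ is null, so is $(\chi\diamond z_n)$.

**Step 2: correctors.** Extract a subsequence along which $P_n$ converges to a self-adjoint operator $P$ in the weak operator topology. For $\varphi\in H$,
$$\|\varphi\|^2=\lim(P_n\varphi,\varphi-Z_n\varphi)\le C(P\varphi,\varphi)^{1/2}\|\varphi\|.$$
So $P$ is invertible. For $u\in H$ put $z_n[u]=u-P_nP^{-1}u$. Then
$$z_n[u]\rightharpoonup0,\qquad Dz_n[u]=Du\text{ on }K^n,\qquad\|z_n[u]\|^2\to(P^{-1}u,u)-\|u\|^2.\tag{16}$$
For a null sequence, $(z_n[u],w_n)=(u-P^{-1}u,w_n)\to0$. Applying this also to $\chi\diamond w_n$ gives
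$$\int\chi\,Dz_n[u]:Dw_n\to0\qquad\text{if $(w_n)$ is null, and $\chi\in C_c^\infty$ or $\chi\equiv1$.}\tag{17}$$

**Step 3: definition of $\mathbb B$ and proof of (4).** Put $z_n^A=z_n[\varphi_A]$, which is linear in $A$. Extract again so that $Dz_n^A:Dz_n^{A'}$ converges to a measure $\mu_{A,A'}$ for all $A,A'$. Let $0\le\chi\in C_c^\infty$.

The sequence $z_n^A-Z_n\varphi_A$ is null. So (17), the Cauchy–Schwarz inequality, Lemma 6(D) and (6) give
$$\int\chi\,d\mu_{A,A}\le\limsup\int\chi|DZ_n\varphi_A|^2\le\int\chi\,\big(A:MA+C\phi\eta|A|^2\big).$$
Applying Lemma 6(N) to $z_n^A$ in each cell gives
$$\int\chi\,d\mu_{A,A}\ge\int\chi\,\big(A:MA-C\phi\eta|A|^2\big).$$
In both estimates we replaced $\chi$ by $\chi(x_i)$ on each cell, at a total cost $o(1)$.

By polarisation, $\mu_{A,A'}=A':M_*A\,dx$ for a bounded symmetric field $M_*\ge0$ with $|M_*-M|\le C\phi\eta$. Set $\mathbb B=\mathrm{Id}+M_*$.

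**Step 4: the limit equation.** Let $u\in C_c^\infty$ be divergence-free. Put $\chi_\beta=Du:E_\beta$ and
$$\hat z_n=\sum_\beta\chi_\beta\diamond z_n^{E_\beta}+\sum_iT_{B_i}\big(u-\ell_{Du(x_i)}\big).$$
The last sum has norm $O(a)$. By (15),
$$\hat z_n\rightharpoonup0,\qquad D\hat z_n=Du\text{ on }K^n,\qquad D\hat z_n-\sum_\beta\chi_\beta Dz_n^{E_\beta}\to0\text{ in }L^2.$$
Thus $w_n=\hat z_n-z_n[u]$ is null. By (17), both $(\hat z_n,w_n)$ and $(z_n[u],w_n)$ tend to zero, so $\|w_n\|\to0$. Now (16) gives
$$(P^{-1}u,u)=\|u\|^2+\lim\|\hat z_n\|^2=\int Du:\mathbb B\,Du .$$
By density and polarisation, $(P^{-1}u,\varphi)=\int\mathbb B\,Du:D\varphi$ on $H\times H$.

For $u_0\in H$ we have $u_{K^n}=P_nu_0\rightharpoonup Pu_0$. The identity just proved says that $Pu_0-u_0$ solves (1) with $M_*$ in place of $M$. For a general background flow, replace $u_0$ by $T_{B(1)}u_0$. This changes neither $Qu_0$ nor $v_{M_*}$.

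**Step 5: proof of (5).** Put $f_n=\mathbf 1_{K^n}-\phi$ and $g_n^\beta=\mathcal G(f_nE_\beta)$. Then $g_n^\beta\rightharpoonup0$. Let $0\le\chi\in C_c^\infty$ with $\int\chi\phi>0$. For any $z_n\rightharpoonup0$, Step 1 gives
$$\int\chi Dg_n^\beta:Dz_n=(g_n^\beta,\chi\diamond z_n)+o(1)=\int\chi f_nE_\beta:Dz_n+o(1).$$
For $z_n=z_n^{E_\beta}$, the right side tends to $\int\chi\phi$, by (16). For $z_n=g_n^\beta$, its sum over $\beta$ is $2\int\chi f_n^2+o(1)$ by (8), and this tends to $2\int\chi\phi(1-\phi)$.

Fix $t\ge5/2$ and put $Y_n^\beta=Dz_n^{E_\beta}-tDg_n^\beta$. We have shown that
$$\sum_\beta\int\chi|Y_n^\beta|^2\to\int\chi\,\Xi_t,\qquad\Xi_t=\operatorname{tr}M_*-10t\phi+2t^2\phi(1-\phi).$$
By (11), in each $B_i$ we have $\sum_\beta E_\beta Y_n^\beta=\frac t6\nabla^2h_i+G$, where $G\in L^2(B(1))$ is independent of $i$ and $n$. Let $G_i$ be the mean of $G$ over $B_i$. Approximating $G$ by continuous functions shows that $\sum_i\int_{B_i}|G-G_i|^2\to0$. Therefore
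$$\limsup\sum_i\chi(x_i)|B_i|X_i\le C\int\chi\,\Xi_t,$$
with $C$ independent of $t$ and $\chi$.

Apply Lemma 9 with $\omega_i=\chi(x_i)/\sum_j\chi(x_j)$. For large $n$ we have $a^3\sum_j\chi(x_j)\asymp\int\chi\phi$. The centres are $2\gamma a$-separated, so the last term in that lemma is at most
$$C_\chi a^3\sum_{i\ne j}\frac{a^4}{|x_i-x_j|^3}\le C_\chi\,a\log(2/a)\to0 .$$
In the limit we obtain
$$\Big(\frac{\int\chi\phi\eta}{\int\chi\phi}\Big)^\kappa\int\chi\phi\le C\int\chi\,\Xi_t .$$

Letting $\chi$ concentrate at Lebesgue points gives $\Xi_t\ge c\,\phi\eta^\kappa$ almost everywhere on $\{\phi>0\}$. This holds simultaneously for all rational $t\ge5/2$, hence for all real $t\ge5/2$. The balls $B(x_i,\theta a_i)$ are disjoint, so $\phi\le\theta^{-3}<1$. Choosing $t=5/(2(1-\phi))$ at each point gives (5) on $\{\phi>0\}$. On $\{\phi=0\}$, (5) follows from $\mathbb B\ge\mathrm{Id}$. ∎

## 7. Proofs of the corollaries

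*Proof of Corollary 4.* By (B1), all particles are isolated. The fields $M_K$ are uniformly bounded and supported in $\overline{B(1)}$, so their weak convergence implies convergence in $\dot H^{-1}$. Also $|M|\le C\lambda$ and $a\to0$. Part (a) thus follows from Theorems 1 and 2.

By (B2), the proportion of indices with $\delta_i\le t$ is at most $C\min(1,t^\alpha\lambda^{\alpha/3})$. Hence, for $q\ge1$,
$$\frac1N\sum_i\delta_i^{-3q}\le C\int_1^\infty t^{-3q-1}\min(1,t^\alpha\lambda^{\alpha/3})\,dt\le C(\Lambda_q/\lambda)^q.\tag{18}$$
For $q=1$ this gives $\mathcal E\le C\Lambda_1$, and Theorem 1 gives the estimate in (b). Optimality follows from (a) when $\alpha>3$, and from Section 8.1 when $\alpha\le3$.

For (c), pass to a subsequence as in Theorem 3, so that $u=u_{M_*}$ and $\phi=\lambda\rho$. For continuous $g$, Hölder's inequality and (18) give
$$\int|g|\phi\eta\le\limsup\Big(\sum_i|B_i|\delta_i^{-3q}\Big)^{1/q}\Big(\int|g|^{q'}\phi\Big)^{1/q'}\le C\Lambda_q\|g\|_{L^{q'}}.$$
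By (4), it follows that $\|M_*-M\|_{L^q}\le C\Lambda_q$ and $|M_*|\le C\lambda$.

Equation (1) reads $Dv_M=-\Gamma(MDu_0)-\Gamma(MDv_M)$. For small $\lambda$, its Neumann series converges in $L^2\cap L^q$. So
$$\|Dv_M+\Gamma(MDu_0)\|_{L^q}\le C\lambda^2,$$
and the same holds for $M_*$. Subtract the two estimates and apply Korn's inequality. ∎

*Proof of Corollary 5.* By (6), $|M|\le C\lambda$. By independence,
$$\mathbb E\|M_K-M\|_{\dot H^{-1}}^2\le CN\|\mathbf 1_{B(a)}\|_{\dot H^{-1}}^2\le C\lambda a^2 .$$
Since $\mathbb P(\delta_1\le t)\le C\lambda t^3$, the computation (18) bounds the expectation of the first sum in $\mathcal E$ by $C\lambda^2|\log\lambda|$.

Join two centres when their distance is less than $2\theta a$. Let $k_1$ be the largest graph distance from $x_1$ within its component. If $k_1\ge k$, there is a self-avoiding path with $k$ edges starting at $x_1$. A union bound gives $\mathbb P(k_1\ge k)\le(C\lambda)^k$.

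If particle $1$ is clustered, then $k_1\ge1$ and $L_1\le Cak_1$. So the second sum in $\mathcal E$ has expectation at most $C\lambda\sum_{k\ge1}k^4(C\lambda)^k\le C\lambda^2$. The last term in Theorem 1 is $a\lambda^{1/p}\le a\lambda^{1/2}$. The result follows from Theorem 1. ∎

## 8. Sharpness of the error functional

### 8.1 The nearest-neighbour term

Let $y_1,\dots,y_n\in B(1/2)$ be $\sigma$-separated, with $\sigma\le1$ and $n\sigma^3\ge c_0$. Place spheres of radius $a$ at $y_k$ and at $y_k+s_ke_1$. The distances $s_k\in[C_1a,\sigma/10]$ are arbitrary, and $C_1$ is a large absolute constant. Then $\mathcal E=16\sum_ka^6s_k^{-3}$.

**Proposition 10.** *For these configurations and every $\phi$ as in Theorem 2, $\mathrm{Err}\ge c\,\mathcal E$, where $c$ depends only on $c_0$.*

*Proof.* Take $A=\operatorname{diag}(1,-1,0)/\sqrt2$ and put $J(f,g)=\int fA:\Gamma(gA)$. Then $0\le J(f,f)\le\|f\|_{L^2}^2$ and $J(\mathbf 1_{B_i},\mathbf 1_{B_i})=\frac25|B_i|$. Expand the inequality $\|DQ\ell_A-\frac52\Gamma(\mathbf 1_KA)\|_{L^2}^2\ge0$ and use (14):
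$$C\,\mathrm{Err}\ge\|Q\ell_A\|^2-\tfrac52\lambda\ge-\tfrac{25}4\sum_{i\ne j}J(\mathbf 1_{B_i},\mathbf 1_{B_j}).\tag{19}$$
By (7), for functions with disjoint supports the form $J$ has the convolution kernel
$$\mathcal K(x)=\frac3{4\pi}\Big(\frac{2|Ax|^2}{|x|^5}-\frac{5(x\cdot Ax)^2}{|x|^7}\Big).$$
Since $\mathcal K(\pm e_1)<0$, the interactions within pairs contribute at least $c\,\mathcal E$ to the right side of (19), provided $C_1$ is large.

It remains to bound the interactions between different pairs. Let $f_k$ be the indicator function of the $k$-th pair. Choose a radial $\zeta\in C_c^\infty(B(\sigma/5))$ with $\int\zeta=1$, $\int|x|^2\zeta=0$ and $|\zeta|\le C\sigma^{-3}$. Convolution with $\zeta$ reproduces biharmonic functions, and $\mathcal K$ is biharmonic away from the origin.

The functions $\tilde f_k=\zeta*f_k$ have disjoint supports, and therefore $J(f_k,f_l)=J(\tilde f_k,\tilde f_l)$ for $k\ne l$. Hence
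$$\sum_{k\ne l}J(f_k,f_l)\le J\Big(\sum_k\tilde f_k,\sum_k\tilde f_k\Big)\le\sum_k\|\tilde f_k\|_{L^2}^2\le Cna^6\sigma^{-3}\le C\lambda^2 .$$
So $C\,\mathrm{Err}\ge c\,\mathcal E-C\lambda^2$. Finally, $\lambda^2\le C\,\mathrm{Err}$ by Theorem 2. ∎

To complete Corollary 4(b), let the $y_k$ form a cubic grid in a fixed cube. Fix a small $\lambda$ and take $s_k=\max\big(C_1a,(k/n)^{1/\alpha}\sigma/10\big)$. Then (A0), (B1) and (B2) hold with constants independent of $\lambda$. As $n\to\infty$,
$$\mathcal E\asymp\lambda\int_0^1\min(1,\lambda t^{-3/\alpha})\,dt\asymp\Lambda_1 .$$

### 8.2 The cluster term

**Proposition 11.** *Theorem 1 becomes false if the exponent $4$ in $\mathcal E$ is replaced by any smaller number.*

*Proof.* For a large integer $m$, put $n=m^3$, $s=1/(10n)$ and $a=s/m$. Take $n$ axis-parallel cubes of side $s$, centred at $y_j=j(s+10a)e_1$. Let $S_j$ be the set of interior points of the $j$-th cube at distance less than $a$ from its boundary. The particles are the sets $S_j\cap B(x_i,a)$, where $x_i$ runs over a maximal $a/2$-separated subset of $S_j$.

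Each wall $S_j$ forms one cluster. We have
$$L_i/a\asymp m,\qquad a\asymp m^{-4},\qquad Na^3\asymp m^{-7},\qquad\mathcal E\asymp m^{-3}.$$
Take $M=0$. Then $\|M_K\|_{\dot H^{-1}}\le C\|M_K\|_{L^{6/5}}\le Cm^{-35/6}$, and the last term in Theorem 1 is $O(m^{-4})$. With an exponent smaller than $4$, the right side of Theorem 1 would therefore be $o(m^{-3})$.

Let $A=\operatorname{diag}(1,-1,0)$ and $v=-Q\ell_A$. By (9), it suffices to prove $\|v\|^2\ge cm^{-3}$.

On $S_j$, the flow $u=\ell_A+v$ is a rigid motion $V_j+\omega_j\times(x-y_j)$. Let $G_j$ be the box of size $10a\times s\times s$ between cubes $j$ and $j+1$. The field $\tilde u=u-V_j-\omega_j\times(x-y_j)$ vanishes on the left face of $G_j$. Poincaré's inequality and $|G_j|\le C|S_j|$ give
$$\|\tilde u\|_{L^2(G_j)}\le Ca\|\nabla u\|_{L^2(G_j\cup S_j)}.$$

Write $x'$ for the last two coordinates of $x$. Put $q(x)=q_0(x'/s)$, where $q_0\in C_c^\infty((-\frac12,\frac12)^2)$ is even with integral $1$. Since $\operatorname{div}\tilde u=0$, the integral $\int_{G_j}\tilde u\cdot\nabla q$ equals the integral of $q\,\tilde u\cdot e_1$ over the right face. The rotations contribute nothing there, by parity. As $\|\nabla q\|_{L^2(G_j)}\le Ca^{1/2}$, we get
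$$s^2|(V_{j+1}-V_j)\cdot e_1|\le Ca^{3/2}\|\nabla u\|_{L^2(G_j\cup S_j)}.$$
Sum over $j$, and use the Cauchy–Schwarz inequality and $na^3=s^3$:
$$|(V_n-V_1)\cdot e_1|\le Cs^{-1/2}\big(\|v\|+(ns^2a)^{1/2}\big)\le Cs^{-1/2}\|v\|+Ca^{1/2}.$$

On the other hand, $V_j-Ay_j$ is the mean of $v$ over the boundary of the $j$-th cube. By the trace and Sobolev inequalities, its norm is at most $Cs^{-1/2}\|v\|$. Since $A(y_n-y_1)\cdot e_1\ge c$, we conclude that $\|v\|^2\ge cs\asymp m^{-3}$ for large $m$. ∎
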